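# Finite-range corrections for two-component fermions: proof of the effective-range relation and its completion in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with a controlled remainder, how a small interaction range $b$ shifts the spectrum of $N$ trapped spin-1/2 fermions at fixed scattering length $a$. In two dimensions we prove, for all particle numbers and all smooth, compactly supported attractive potentials of minimal depth, that the shift is the effective-range term of Werner and Castin plus an explicit $p$-wave term, up to $O(b^{7/3-\epsilon})$. The earlier relation was justified only to leading order in $1/\ln(a/b)$. The present one holds to all orders in this parameter and contains no off-shell quantity. In three dimensions we prove the effective-range relation with a power-law remainder, assuming an explicit stability inequality for clusters of three or more particles. We also show that deforming the potential at fixed low-energy scattering parameters moves the levels by only $O(b^{4-\epsilon})$ in two dimensions, and by $O(b^{3-\epsilon})$ in three dimensions if the stability exponent is at least $3/2$.

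## I. General introduction

The zero-range model describes a cold Fermi gas through one parameter, the scattering length. Its observables obey exact relations involving the regular part $A$ of the wavefunction at two-body contact [1,2]. Experiments and simulations use a nonzero range, so one also needs the first deviation from this model.

Werner and Castin [2], extending Efimov's three-body analysis [3], expressed this deviation for any $N$ through the effective range $r_e$:

$$\delta E\simeq 2\pi r_e\,(A,(E-\mathcal H)A)\quad(3D),\qquad \delta E\simeq \pi r_e^2\,(A,(E-\mathcal H)A)\quad(2D).$$

Here $\mathcal H$ describes the center of mass of the close pair and the other particles. Their derivation uses a factorized ansatz, supported by a diagrammatic argument, and gives no $N$-body error bound. In $2D$ they met a further difficulty. An off-shell length $\rho_e$ and a $p$-wave length $R_1$ could contribute at the same power of $b$, and were discarded because they are smaller than $r_e$ by logarithmic factors.

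Range corrections were later studied with the operator product expansion [4] and numerically [5,6]. Adiabatic relations were derived for $p$-wave interactions [7,8], and the three-body contribution to the $3D$ correction was identified in [9]. These works use short-distance expansions without bounding their remainders.

On the mathematical side, expansions in the range are classical for two particles [10]. For $N$ particles in $2D$, the zero-range Hamiltonian was constructed in [11] and obtained as a norm-resolvent limit of potentials in [12]. In $3D$, its stability was proved for $N+1$ fermions in [13] and for all particle numbers at equal masses in [14]. None of [11–14] gives the first finite-range term, and we know of no published proof of the above relations for general $N$.

## II. Contents

Section III defines the models and Sec. IV states the results. Section V gives short-distance estimates that are uniform in $b$, and Sec. VI deduces the energy corrections. Applications follow in Sec. VII. The appendices contain the remaining proofs, including that of stability in $2D$.

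The idea of differentiating the energy with respect to $b$ comes from [2]. We replace the ansatz used there by estimates based on standard tools: the IMS localization formula [15], Agmon's weights [16], Campanato's iteration over scales [17], and Kato's transport of eigenspaces [18].

## III. Models, notations, and basic properties

We set $\hbar=m=1$ and fix $N_\uparrow,N_\downarrow\ge1$. The notation $X\lesssim Y$ means $X\le cY$, and $X\asymp Y$ means that both inequalities hold. The constant $c$ may depend on $N$, the trap, $a$, the exponents, the constants in our assumptions, and an upper bound on the energy. It never depends on $b$ or another variable length. The range $b$ is small, $\epsilon>0$ is arbitrarily small, and a dot means $b\,\partial_b$.

### A. Finite-range model

On wavefunctions antisymmetric within each spin state, in dimension $d=2$ or $3$, let

$$H_b=\sum_i\Big[-\tfrac12\Delta_i+U(\mathbf r_i)\Big]+\sum_{i:\uparrow}\sum_{j:\downarrow}V_b(r_{ij}).$$

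The trap $U\ge0$ is $C^2$, has bounded second derivatives, and tends to infinity. Put $h=-\Delta_{\mathbf r}+V_b(r)$. Put also $\phi_0=1/r-1/a$ in $3D$ and $\phi_0=\ln(a/r)$ in $2D$.

**Condition (V).** The potential $V_b$ is radial, vanishes for $r>b$, and is $C^1$ in $b$ for the supremum norm, with $|V_b|+|\dot V_b|\lesssim b^{-2}$. The regular radial solution of $h\phi=0$ can be normalized to equal $\phi_0$ for $r\ge b$, with $a$ independent of $b$. It has no node in $r\le b$.

The basic example is

$$V_b(r)=g_b\,b^{-2}v(r/b),\tag{1}$$

where $v\le0$ is a nonzero $C^1$ function supported in $[0,1]$, and $g_b$ is the smallest positive coupling giving scattering length $a$. Indeed, $b\phi'(b)/\phi(b)$ is a smooth function of $g_b$ alone, with negative derivative. It must equal $-1/(1-b/a)$ in $3D$ and $-1/\ln(a/b)$ in $2D$. The implicit function theorem gives (V), and $g_b=O(1/\ln(a/b))$ in $2D$.

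The effective range is given by Smorodinski's formula [2]:

$$\sigma\equiv\int d^dr\,(\phi_0^2-\phi^2)=\begin{cases}2\pi r_e&(3D),\\ \pi r_e^2&(2D).\end{cases}$$

Let $w_l$ be the regular zero-energy radial solution in partial wave $l$, with $w_0=\phi$. For $l=1,2$ we normalize it to $r^l+\mathrm{const}\cdot r^{2-d-l}$ outside the potential. In $2D$, following the convention of [2],

$$w_1=r+2\Sigma/r\quad(r\ge b),\qquad \Sigma\equiv R_1^2 .$$

The quantities $r_e^2$ and $R_1^2$ may have either sign.

Fix $r_0=\min(1,|a|)/100$. We use three properties, valid for $r\le2r_0$.

**(P1)** Harnack's inequality gives $\phi\asymp\phi_0(b)$ and $|\phi'/\phi|\lesssim1/b$ for $r\le b$. The $L^2$ norm of $\phi$ on a ball of radius $\delta\ge b$ is therefore of order

$$n(\delta)\equiv\delta^{1/2}\quad(3D),\qquad n(\delta)\equiv\delta\ln(a/\delta)\quad(2D).$$

With $\beta_0=1/2$ in $3D$ and $\beta_0=1$ in $2D$, one has for $\lambda\le\delta$

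$$(\lambda/\delta)^{\beta_0}\lesssim n(\lambda)/n(\delta)\lesssim(\lambda/\delta)^{\beta_0-\epsilon}.\tag{2}$$

**(P2)** By Sturm comparison, $w_{l+1}/w_l$ is positive and increasing. For $l=1,2$, one has $w_l\asymp r^l$ and $|w_l'|\lesssim r^{l-1}$. To see this inside the potential, apply Harnack's inequality to $w_l/r^l$, which solves the $s$-wave equation in dimension $d+2l$. At $r=b$, the quantity $bw_l'/w_l$ is bounded and exceeds $b\phi'/\phi=2-d+o(1)$. It thus stays away from the resonant value $2-d-l$, which gives the bounds outside.

**(P3)** For $l=0,1$, the weight $\mu_l=r^{d-1}w_l^2$ obeys $\mu_l(t)\lesssim\mu_l(r)$ for $t\le r$, and $\mu_l(2r)\lesssim\mu_l(r)$. Since $\langle\phi u,h\phi u\rangle=\int\phi^2|\nabla u|^2$, the Cauchy–Schwarz inequality along rays gives

$$h\gtrsim\delta^{-2}\quad\text{on functions vanishing for } r\ge2\delta .\tag{3}$$

Moreover, $h$ is bounded below uniformly in $b$. Indeed, smoothly flattening $\phi$ beyond $r_0$ gives a positive function $j$ with $hj/j$ bounded.

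### B. Stability condition

For a set $\mathcal C$ of particles, let $T_{\mathcal C}$ be its internal Hamiltonian in free space, including its interactions. Let $\rho_{\mathcal C}^2=\sum_{i\in\mathcal C}|\mathbf r_i-\mathbf r_{\mathcal C}|^2$, where $\mathbf r_{\mathcal C}$ is its center of mass.

**Condition $(S_s)$.** There are constants $\ell\ge1$ and $M_0\ge0$, independent of $b$, such that for every $\mathcal C$ with $|\mathcal C|\ge3$, on fermionic wavefunctions,

$$T_{\mathcal C}\ge\frac{s^2}{2\varrho_{\mathcal C}^2}-M_0,\qquad \varrho_{\mathcal C}^2\equiv\rho_{\mathcal C}^2+\ell^2b^2 .$$

We enlarge $M_0$ so that also $h\ge-M_0$, and set $M=2M_0+1$.

This is a quantitative form of the usual assumption that there is neither collapse nor an Efimov effect. For the zero-range unitary gas, it is the hyperradial centrifugal barrier [19], whose exponent is $1.7727\ldots$ for $2+1$ particles [9].

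### C. Pair variables

Choose an opposite-spin pair $i,j$, with relative coordinate $\mathbf r$ and center $\mathbf R$. Call the other particles spectators, and let $y$ be the distance from $\mathbf R$ to the nearest one. Then

$$H_b=h+\mathcal H_b+W+\tau,\qquad \mathcal H_b=-\tfrac14\Delta_{\mathbf R}+2U(\mathbf R)+H_b^{\rm spect}.$$

Here $H_b^{\rm spect}$ includes the interactions among spectators, $W$ contains the interactions of $i,j$ with the spectators, and $\tau=U(\mathbf r_i)+U(\mathbf r_j)-2U(\mathbf R)$. Thus $|\tau|\lesssim r^2$, $|W|\lesssim b^{-2}$, and $W=0$ for $y>b+r/2$.

We regard $\psi$ as a function of $\mathbf r$ with values in the Hilbert space of the other variables, antisymmetric in the spectators of each spin. On this space,

$$\kappa^2\equiv\mathcal H_b+M\ge1$$

has discrete spectrum and commutes with $h$. We write $\|\psi\|_\delta$ for the norm restricted to $r<\delta$. As in [2], round brackets include the sum over pairs: $(A,A')=N_\uparrow N_\downarrow\langle A,A'\rangle$.

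### D. Zero-range model

The operator $H_0$ acts as $\sum_i[-\frac12\Delta_i+U(\mathbf r_i)]$ away from opposite-spin coincidences. Its domain consists of the fermionic $\psi\in L^2$ for which this expression is in $L^2$ and which obey the contact condition in mean square:

$$\|\psi-\phi_0A\|_\delta=o\big(\delta^2/n(\delta)\big)\qquad(\delta\to0),\tag{4}$$

for some square-integrable $A$ independent of $\mathbf r$. This definition involves only $a$ and $U$. The operator $\mathcal H_0$ is defined like $\mathcal H_b$, with zero-range interactions among the spectators.

## IV. Relations for a small interaction range

**Table I.** Exponents and energy corrections.

| | Three dimensions | Two dimensions |
|---|---|---|
| Stability exponent | $s>1/2$ | $s>1$ |
| Allowed $\alpha$ | $1/2<\alpha<\min(s,3/2)$ | $1<\alpha<\min(s,2)$ |
| Correction $Q_b(\psi)$ | $2\pi r_e(A,(E-\mathcal H_0)A)$ | $\pi r_e^2(A,(E-\mathcal H_0)A)-4\pi R_1^2(\mathbf L,\mathbf L)$ |
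| Remainder $\mathcal R(b)$ | $b^{1+(2\alpha-1)/5}$ | $b^{2+(\alpha-1)/3}$ |
| Fixed in Theorem 3 | $a,\ r_e$ | $a,\ r_e^2,\ R_1^2$ |

**Theorem 1.** Assume (V) and $(S_s)$, with $s$ and $\alpha$ as in Table I. Then $H_0$ is self-adjoint with discrete spectrum, and $H_b\to H_0$ in the norm-resolvent sense.

For every eigenfunction $\psi$ of $H_0$, the regular part $A$ belongs to the form domain of $\mathcal H_0$. In $2D$ there is also a square-integrable $p$-wave amplitude $\mathbf L$ such that

$$\|\psi-\phi_0A-\mathbf r\cdot\mathbf L\|_\delta\lesssim\delta^{1+\alpha}.\tag{5}$$

If $E$ is a simple eigenvalue with normalized eigenfunction $\psi$, the corresponding eigenvalue of $H_b$ is

$$E_b=E+Q_b(\psi)+O(\mathcal R(b)).$$

For a degenerate level, the same holds with the eigenvalues of the quadratic form $Q_b$ on the eigenspace.

**Theorem 2.** Let $d=2$ and assume (V). For every $s<2$ there is $\varepsilon>0$ such that $(S_s)$ holds for small $b$ whenever $b^2\sup|V_b|\le\varepsilon$.

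In particular, for the $2D$ potentials (1) and any $N_\uparrow,N_\downarrow$, no stability assumption is needed:

$$\boxed{E_b=E+\pi r_e^2\,(A,(E-\mathcal H_0)A)-4\pi R_1^2\,(\mathbf L,\mathbf L)+O(b^{7/3-\epsilon}).}\tag{6}$$

**Theorem 3.** At fixed small $b$, let $V^t$, $0\le t\le1$, be a $C^1$ family of potentials satisfying (V) and $(S_s)$ uniformly, with the dot now meaning $\partial_t$. Suppose the parameters in the last line of Table I do not depend on $t$. Then every ordered eigenvalue starting below a fixed energy varies by $O(b^{2\alpha})$ along the family.

## V. Wavefunction at short distances

Let $(H_b+M)\psi=f$. We treat two cases together:

- **(a)** $f$ is arbitrary with $\|f\|\le1$, and $1/2<\alpha<\min(s,1)$.
- **(b)** $\psi$ is a normalized eigenfunction of bounded energy, and $\alpha$ is as in Table I.

For real bounded Lipschitz $g$, the localization formula reads

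$$\langle g\psi,(H_b+M)g\psi\rangle=\mathrm{Re}\langle g^2\psi,f\rangle+\tfrac12\big\||\nabla g|\psi\big\|^2 .\tag{7}$$

### A. Three close particles

**Lemma 1.** In both cases, $\|\varrho_{\mathcal C}^{-1-\alpha}\psi\|\lesssim1$ for all $|\mathcal C|\ge3$.

*Proof.* We use descending induction on $|\mathcal C|$. Write $\varrho=\varrho_{\mathcal C}$, and let $D$ be the distance from $\mathcal C$ to the nearest other particle. Let $\vartheta$ be a smooth function rising from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Put $\theta=\vartheta(D/\varrho)$, or $\theta=1$ if $\mathcal C$ contains all particles.

Where $D\le2\varrho$, adding the nearest particle gives a set $\mathcal C'$ with $\varrho_{\mathcal C'}\lesssim\varrho$. By induction, $\varrho^{-1-\alpha}\psi$ has norm $\lesssim1$ on this region.

Take $g=\theta\varrho^{-\alpha}$ and $x=\|g\psi/\varrho\|<\infty$. On the support of $g$, the set $\mathcal C$ does not interact with its complement. Also, $g$ is symmetric within each of these two sets. The left side of (7) is therefore at least $s^2x^2/2$. Since $|\nabla\varrho|\le1$ and $|\nabla\theta|\lesssim1/\varrho$,

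$$s^2x^2\le2|\langle g^2\psi,f\rangle|+(\alpha x+c)^2 .$$

In case (a), $g^2\le g/\varrho+1$, so the scalar product is at most $x+1$. In case (b), it equals $(E_b+M)\|g\psi\|^2\le\epsilon x^2+c_\epsilon$. As $\alpha<s$, both give $x\lesssim1$. ∎

Applying the lemma to the pair and each spectator gives

$$\|\psi\,1_{y<5\delta}\|_{2\delta}\lesssim\delta^{1+\alpha}\qquad(b\le\delta\le r_0).\tag{8}$$

### B. Two close particles

Call $\chi$ a *decoupled solution* if $(h+\kappa^2)\chi=0$. The next two lemmas are proved in Appendix A.

**Lemma 2.** Let $b\le\delta\le r_0$ and $\|f\|_{2\delta}\lesssim\delta^{\alpha-1}$. There is a decoupled solution $\psi_\delta$ on $r<\delta$, linear in $\psi$, with $\|\psi-\psi_\delta\|_\delta\lesssim\delta^{1+\alpha}$.

We keep a $p$-wave amplitude only in $2D$, case (b). Otherwise all vectors $\mathbf L$ below are zero. Set $\beta=5/2$ in $3D$. In $2D$, set $\beta=2$ in case (a) and $\beta=3-\epsilon$ in case (b). Then $1+\alpha<\beta$.

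**Lemma 3.** A decoupled solution $\chi$ on $r<\delta$, with $2b\le\delta\le r_0$, has amplitudes $A,\mathbf L$, linear in $\chi$, such that

$$n(\delta)\|(1+\delta^2\kappa^2)A\|+\delta^2\|(1+\delta^2\kappa^2)\mathbf L\|\lesssim\|\chi\|_\delta ,$$

$$\|\chi-\phi A-w_1\hat{\mathbf r}\cdot\mathbf L\|_\lambda\lesssim(\lambda/\delta)^\beta\|\chi\|_\delta\qquad(b\le\lambda\le\delta).$$

These lemmas give a quantitative version of the factorized ansatz.

**Proposition 4.** In both cases one can write

$$\psi=\phi A_b+\Phi+e,\qquad \Phi=w_1\hat{\mathbf r}\cdot\mathbf L_b .$$

Here $A_b=\sum_mA_m$ and $\mathbf L_b=\sum_m\mathbf L_m$ are sums over the scales $\delta_m=2^mb\in[2b,r_0]$, and

$$n(\delta_m)\|(1+\delta_m^2\kappa^2)A_m\|+\delta_m^2\|(1+\delta_m^2\kappa^2)\mathbf L_m\|\lesssim\delta_m^{1+\alpha},\tag{9}$$

$$\|e\|_\lambda\lesssim\lambda^{1+\alpha}\qquad(b\le\lambda\le r_0),\tag{10}$$

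$$b\|\kappa^2(\phi A_b+\Phi)\|_{2b}+\|\kappa\Phi\|_b+\|\kappa e\|_b+\|\phi\nabla_{\mathbf r}(e/\phi)\|_b\lesssim b^\alpha .\tag{11}$$

In particular, $\|A_b\|+\|\mathbf L_b\|\lesssim1$ and $\|\psi\|_\lambda\lesssim n(\lambda)$.

*Proof.* In case (a), the hypothesis of Lemma 2 is automatic. Once that case is proved, it gives in case (b) the bound $\|f\|_{2\delta}\lesssim n(\delta)\lesssim\delta^{\alpha-1}$. So Lemma 2 applies in both cases.

Put $\chi_m=\psi_{\delta_m}-\psi_{\delta_{m+1}}$, and $\chi_m=\psi_{\delta_m}$ at the largest scale. Each $\chi_m$ is a decoupled solution on $r<\delta_m$, of norm $\lesssim\delta_m^{1+\alpha}$. Lemma 3 gives amplitudes satisfying (9).

Write $t_m=\phi A_m+w_1\hat{\mathbf r}\cdot\mathbf L_m$. On $r<\lambda=\delta_k$,

$$e=(\psi-\psi_\lambda)+\sum_{m\ge k}(\chi_m-t_m)-\sum_{m<k}t_m .$$

The terms of the first sum have norm $\lesssim(\lambda/\delta_m)^\beta\delta_m^{1+\alpha}$. By (2) and (9), those of the second have norm $\lesssim(\lambda/\delta_m)^{\beta_0}\delta_m^{1+\alpha}$, plus $\lambda^2\delta_m^{\alpha-1}$ when $\mathbf L$ is kept. All are geometric series dominated by $\delta_m\simeq\lambda$. This proves (10).

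Next, (9) bounds $\|\kappa^2\phi A_b\|_{2b}$ by a constant times

$$\sum_m\frac{n(b)}{n(\delta_m)}\,\delta_m^{\alpha-1}\lesssim b^{\alpha-1},$$

because $\alpha<1+\beta_0$. Similarly, $\|\kappa^p\Phi\|_{2b}\lesssim b^2\sum_m\delta_m^{\alpha-1-p}\lesssim b^{\alpha+1-p}$ for $p=1,2$. Finally,

$$(h+\kappa^2)e=f-(W+\tau)\psi-\kappa^2(\phi A_b+\Phi).$$

By (8), the right side has norm $\lesssim b^{\alpha-1}$ on $r<2b$. Test this equation against $\zeta^2e$, where $\zeta(r)$ falls from $1$ at $b$ to $0$ at $2b$. Using (10) and $|V_b|\lesssim b^{-2}$, we get $\|\nabla_{\mathbf r}e\|_b+\|\kappa e\|_b\lesssim b^\alpha$. Property (P1) completes (11). ∎

The construction is linear. It therefore also applies to combinations of a fixed number of eigenfunctions.

## VI. Derivative of the energy with respect to the range

### A. An exact identity

Let $S=\dot\phi/\phi$. Since $a$ is fixed, $S$ vanishes for $r\ge b$. Differentiating $h\phi=0$ gives

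$$\nabla\cdot(\phi^2\nabla S)=\dot V\phi^2 .$$

By (P3), $|S'|\lesssim r/b^2$, hence $|S|\lesssim1$. Moreover,

$$2\int d^dr\,S\phi^2=-\dot\sigma,\qquad |\dot\sigma|\lesssim n(b)^2 .$$

Integration by parts in $\mathbf r$ gives, for two functions $\chi,\chi'$,

$$\langle\chi,\dot V\chi'\rangle+\langle S\chi,h\chi'\rangle+\langle h\chi,S\chi'\rangle=2\int d^dr\,S\phi^2\Big\langle\nabla\frac{\chi}{\phi},\nabla\frac{\chi'}{\phi}\Big\rangle .\tag{12}$$

Take $\chi=\chi'=\psi=\phi u$ and use Schrödinger's equation:

$$\langle\psi,\dot V\psi\rangle=2\int d^dr\,S\phi^2\big(\|\nabla u\|^2+\|\kappa u\|^2\big)+2\langle S\psi,(W+\tau)\psi\rangle-2\,\mathrm{Re}\langle S\psi,f\rangle .\tag{13}$$

The term containing $W+\tau$ is $O(b^{2\alpha})$, by (8) and $\|\psi\|_b\lesssim n(b)$.

### B. Existence of the zero-range limit

Consider case (a). By (9), $n(b)\|\kappa A_b\|\lesssim b^{1/2}$ in $3D$ and $n(b)\|\kappa A_b\|\lesssim b^\alpha$ in $2D$. Together with (11), this shows that every term of (13) is $O(n(b))$.

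The resolvent $G_b=(H_b+M)^{-1}$ obeys $\langle f,\dot G_bf\rangle=-N_\uparrow N_\downarrow\langle\psi,\dot V\psi\rangle$. It therefore converges to a compact self-adjoint operator $G_0$, with

$$\|\dot G_b\|+\|G_b-G_0\|\lesssim n(b).\tag{14}$$

Away from coincidences, $G_0f$ solves Schrödinger's equation with source $f$. Hence $G_0$ is injective, and $G_0^{-1}-M$ is self-adjoint. Taking a weak limit of $A_b$ in (10) shows that $G_0f$ satisfies (4). So $H_0$ extends $G_0^{-1}-M$. Appendix B shows that $H_0$ is symmetric, and the two operators are therefore equal.

The same argument applies to the spectators. Adding the commuting nonnegative center-of-mass Hamiltonian gives

$$\|\kappa_b^{-2}-\kappa_0^{-2}\|\lesssim n(b),\qquad \kappa_0^2\equiv\mathcal H_0+M.\tag{15}$$

### C. Derivative for stationary states

Let $\psi$ be a normalized combination of a fixed number of eigenfunctions, with energies within $\Delta E$ of $E$. Replacing $f$ by $(E+M)\psi$ in (13) costs $O(\Delta E\,n(b)^2)$. Up to this error and $O(b^{2\alpha})$, the right side of (13) becomes

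$$2\int d^dr\,S\phi^2\big[\|\nabla u\|^2+\langle u,(\mathcal H_b-E)u\rangle\big].$$

We insert the decomposition of Proposition 4.

In the second term, the $A_b$–$A_b$ contribution is $\dot\sigma\langle A_b,(E-\mathcal H_b)A_b\rangle$. The $A_b$–$\Phi$ contribution vanishes by angular integration. The cross terms with $e$ are bounded by

$$\|\kappa^2(\phi A_b+\Phi)\|_b\,\|e\|_b\lesssim b^{2\alpha}.$$

The $\Phi$–$\Phi$ and $e$–$e$ contributions are $O(b^{2\alpha})$ by (11).

*Three dimensions:* Here $\nabla u=\nabla(e/\phi)$, so the gradient term is $O(b^{2\alpha})$.

*Two dimensions:* Since $h\Phi=0$, Eq. (12) shows that the $\Phi$–$\Phi$ gradient term equals

$$\langle\Phi,\dot V\Phi\rangle=\pi\|\mathbf L_b\|^2\int_0^b dr\,r\,\dot Vw_1^2=-4\pi\dot\Sigma\,\|\mathbf L_b\|^2 .$$

The last step uses $[r(w_1\dot w_1'-w_1'\dot w_1)]'=r\dot Vw_1^2$ and the exterior form of $w_1$. It also shows that $|\dot\Sigma|\lesssim b^2$. The remaining cross term is

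$$X=4\,\mathrm{Re}\int d^2r\,S\phi^2\Big\langle\nabla\frac{\Phi}{\phi},\nabla\frac{e}{\phi}\Big\rangle=O(b^{1+\alpha}),$$

because $\|\phi\nabla(\Phi/\phi)\|_b\lesssim b$.

Summing over pairs, with $\mathbf L_b=0$ and $X=0$ in $3D$, we obtain

$$\langle\psi,\dot H_b\psi\rangle=\dot\sigma\,(A_b,(E-\mathcal H_b)A_b)-4\pi\dot\Sigma\,(\mathbf L_b,\mathbf L_b)+N_\uparrow N_\downarrow X+O\big(b^{2\alpha}+\Delta E\,n(b)^2\big).\tag{16}$$

### D. Integration over the range

Let $E$ be an eigenvalue of $H_0$. Let $P_b$ project on the eigenvalues of $H_b$ that tend to $E$. By (14), these lie within $\Delta E\lesssim n(b)$ of $E$, and $\|\dot P_b\|\lesssim n(b)$.

Since $n(b)/b$ is integrable, Kato's equation $\dot\psi_b=[\dot P_b,P_b]\psi_b$ can be solved starting from $b=0$. It maps the zero-range eigenspace isometrically onto the range of $P_b$. For a unit vector $\psi_0$ of that eigenspace, $P_b\dot\psi_b=0$ and

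$$\|\psi_b-\psi_0\|\lesssim n(b),\qquad b\,\partial_b\langle\psi_b,H_b\psi_b\rangle=\langle\psi_b,\dot H_b\psi_b\rangle .\tag{17}$$

It remains to replace the coefficients in (16) by their limits. We set

$$(\lambda,\nu)=(b^{1/5},\ \alpha+\tfrac12)\quad(3D),\qquad(\lambda,\nu)=(b^{1/3},\ \alpha)\quad(2D).$$

Then $1<\nu<2$, $n(b)\lesssim\lambda^{1+\alpha}$, and $n(b)\lesssim\lambda^2$.

*Amplitudes.* Compare (10) at ranges $b$ and $b'<b$ on the shell $\lambda/2<r<\lambda$. There, both $s$-wave solutions equal $\phi_0$, and in $2D$ both $p$-wave solutions equal $r+O(b^2/r)$. Projecting on each partial wave gives

$$n(\lambda)\|A_b-A_{b'}\|+\lambda^2\|\mathbf L_b-\mathbf L_{b'}\|\lesssim n(b)+\lambda^{1+\alpha}.$$

Thus the amplitudes converge, with

$$\|A_b-A\|\lesssim\lambda^\nu,\qquad\|\mathbf L_b-\mathbf L\|\lesssim\lambda^{\alpha-1}.\tag{18}$$

Passing to the limit in (10) identifies $A$ as the regular part of $\psi_0$ and proves (5).

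*Energy of the regular part.* For $0<t<1$, let

$$F_b=(\kappa_b^{-2}+t^2)^{-1}=\frac{\kappa_b^2}{1+t^2\kappa_b^2}.$$

Equation (9) gives $\|(1+\delta_m^2\kappa_b^2)A_m\|\lesssim\delta_m^\nu$. Also $(\kappa_b^2-F_b)^{1/2}\le\min(t\kappa_b^2,\kappa_b)$. Uniformly in $b$, therefore,

$$\|F_bA_b\|\lesssim\sum_m\delta_m^\nu\min(\delta_m^{-2},t^{-2})\lesssim t^{\nu-2},$$

$$\|(\kappa_b^2-F_b)^{1/2}A_b\|\lesssim\sum_m\delta_m^\nu\min(t\delta_m^{-2},\delta_m^{-1})\lesssim t^{\nu-1}.$$

For fixed $t$, Eq. (15) gives $F_b\to F_0$ in norm. Letting $b\to0$ and then $t\to0$, monotone convergence shows that $\|\kappa_0A\|$ is finite. Both bounds then hold at $b=0$ too.

Now use the resolvent identity in the form

$$\langle A_b,F_bA_b\rangle-\langle A,F_0A\rangle=\langle A_b-A,F_bA_b\rangle+\langle F_0A,A_b-A\rangle+\langle F_0A,(\kappa_0^{-2}-\kappa_b^{-2})F_bA_b\rangle .$$

With $t=\lambda$, Eqs. (15) and (18) give

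$$\big|\,\|\kappa_bA_b\|^2-\|\kappa_0A\|^2\big|\lesssim\lambda^{2\nu-2}+n(b)\lambda^{2\nu-4}\lesssim\lambda^{2\nu-2}.$$

Replacing $A_b,\mathcal H_b,\mathbf L_b$ by their limits in (16) thus costs $O(n(b)^2\lambda^{2\nu-2})$, plus $O(b^2\lambda^{\alpha-1})$ in $2D$. These errors, and those already present in (16), are all $O(\mathcal R(b))$.

Since $\sigma$ and $\Sigma$ vanish as $b\to0$, integrating (17) with the measure $db/b$ yields

$$\langle\psi_b,H_b\psi_b\rangle=E+Q_b(\psi_0)+O(\mathcal R(b)),$$

uniformly over unit vectors $\psi_0$ of the eigenspace. The min–max principle completes the proof of Theorem 1. ∎

### E. Deformations at fixed range

The derivation of (16) is unchanged when the dot means $\partial_t$. An ordered eigenvalue is Lipschitz in $t$. For almost every $t$, its derivative is $\langle\psi,\dot H\psi\rangle$ for some normalized eigenfunction. We may therefore take $\Delta E=0$.

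*Three dimensions:* Since $\dot\sigma=0$, Eq. (16) is $O(b^{2\alpha})$.

*Two dimensions:* Now $\dot\sigma=\dot\Sigma=0$, and only $X$ needs a better bound. The function $S_1=\dot w_1/w_1$ vanishes for $r\ge b$ and is bounded, by the same argument as for $S$. Moreover, $\dot V\Phi=-h(S_1\Phi)$. Equation (12) then gives

$$X=2\,\mathrm{Re}\langle(S-S_1)\Phi,he\rangle,\qquad he=h\psi=(E-\mathcal H_b-W-\tau)\psi .$$

In the term with $E-\mathcal H_b$, the component $\phi A_b$ drops out by angular integration. The rest is $O(b^{2\alpha})$ by (11). The term with $\tau$ is $O(b^4n(b))$.

For the term with $W$, note that $\Phi$ is the $p$-wave projection of $\psi-e$, and that this projection commutes with $1_{y<2b}$. Hence $\|\Phi\,1_{y<2b}\|_b\lesssim b^{1+\alpha}$ by (8) and (10). This term is also $O(b^{2\alpha})$.

Integration over $t$ proves Theorem 3. ∎

## VII. Applications

### A. Two dimensions: beyond logarithmic accuracy

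For the potentials (1), Ref. [2] found

$$r_e^2\asymp b^2\ln(a/b),\qquad \rho_e^2\asymp b^2,\qquad R_1^2\asymp b^2/\ln(a/b).$$

All three exceed the remainder in (6). That equation therefore settles the role of the two discarded lengths: $\rho_e$ makes no separate contribution, whereas $R_1$ does. The error relative to $r_e^2$ is now $O(b^{1/3-\epsilon})$.

The $p$-wave term can be the whole leading correction. Take two opposite-spin particles in the trap $U=\omega^2r^2/2$, with their center of mass in its ground state and relative wavefunction

$$\frac{\omega}{\sqrt{2\pi}}\,x\,e^{-\omega r^2/4}.$$

Here $A=0$, so the effective-range term vanishes. Since $(\mathbf L,\mathbf L)=\omega^2/2\pi$, Eq. (6) gives $\delta E\simeq-2R_1^2\omega^2$.

As a check, the decaying exterior solution at relative energy $2\omega+\delta E$ behaves as $r-\delta E/(\omega^2r)$ at short distance, to first order in $\delta E$. Matching it to $r+2R_1^2/r$ gives the same shift.

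### B. Shape independence at higher order

For two particles in $3D$, Ref. [2] showed that the correction involves only $r_e$ through order $b^2$, and that other parameters enter at order $b^3$. If $s\ge3/2$, Theorem 3 extends this shape independence to any $N$ along stable deformations, with an error $O(b^{3-\epsilon})$.

In $2D$, Theorems 2 and 3 give an error $O(b^{4-\epsilon})$ along deformations through sufficiently weak potentials.

### C. A criterion in terms of trapped energies

Condition $(S_s)$ follows from a bound on few-body ground-state energies. Suppose that, for all $|\mathcal C|\ge3$, all small $b$ and all $\omega>0$,

$$T_{\mathcal C}+\tfrac12\omega^2\rho_{\mathcal C}^2\ge(s+1)\omega-M_0 .$$

Put $\xi=\omega\rho_{\mathcal C}^2$ and $g_\omega^2=\xi^se^{-\xi}/\Gamma(s)$, so that $\int_0^\infty g_\omega^2\,d\omega/\omega=1$. Localizing with this continuous partition gives

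$$T_{\mathcal C}+M_0\ge\frac1{\rho_{\mathcal C}^2}\int_0^\infty d\xi\,\frac{\xi^{s-1}e^{-\xi}}{\Gamma(s)}\Big[(s+1)\xi-\frac{\xi^2}2-\frac{(s-\xi)^2}2\Big]=\frac{s^2}{2\rho_{\mathcal C}^2}.$$

In $3D$ at unitarity, it thus suffices that each subsystem of at least three particles have ground-state energy above $(3+\epsilon)\omega$ in every isotropic harmonic trap, center of mass included. For comparison, the zero-range values are $4.27\omega$ for $2+1$ particles and $5.01\omega$ for $2+2$ particles [9].

## VIII. Conclusion

We proved the effective-range relation for arbitrary particle numbers and for excited as well as ground states, including the finiteness of its coefficient. In $2D$, the result is unconditional for the potentials (1), and the $p$-wave term completes it to all orders in $1/\ln(a/b)$.

In $3D$, the result is conditional. We have not verified $(S_s)$ for a specific potential with $N\ge3$. Some such assumption is necessary, because purely attractive potentials collapse at large $N$ [2]. In both dimensions, our constants depend on $N$, and (V) excludes hard cores and long tails. We do not expect the remainders in Theorem 1 to be optimal.

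## Appendix A: Derivation of two lemmas

*Proof of Lemma 2.* Let $q$ be the quadratic form of $h+\kappa^2$. By (3), $q(\eta)\gtrsim\delta^{-2}\|\eta\|^2$ whenever $\eta$ vanishes for $r\ge2\delta$.

Choose $\theta(y)=\sin\Theta(y)$, where $\Theta$ rises linearly from $0$ at $y=3\delta$ to $\pi/2$ at $y=4\delta$. This function is symmetric in the spectators. Localization with $\sin\Theta$ and $\cos\Theta$ shows, for the same functions $\eta$, that

$$q(\theta\eta)\lesssim q(\eta).\tag{A1}$$

Now let $\eta$ vanish for $r\ge\delta$. Since $W=0$ on the support of $\theta\eta$,

$$q(\eta,\theta\psi)=\langle\theta\eta,f-\tau\psi\rangle+\big[q(\eta,\theta\psi)-q(\theta\eta,\psi)\big].\tag{A2}$$

The first term is $\lesssim\delta^\alpha q(\eta)^{1/2}$ in modulus. The bracket involves $\psi$ only on the set $r\le\delta$, $3\delta\le y\le4\delta$.

Choose $\zeta(r,y)\in[0,1]$ equal to $1$ on this set, supported in $r\le2\delta$, $2\delta\le y\le5\delta$, and with $|\nabla\zeta|\lesssim1/\delta$. We may replace $\psi$ by $\zeta\psi$ in the bracket. Again $W=0$ on the support of $\zeta$, so (7) and (8) give $q(\zeta\psi)\lesssim\delta^{2\alpha}$. By (A1) and the Cauchy–Schwarz inequality, the bracket is also $\lesssim\delta^\alpha q(\eta)^{1/2}$.

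The Riesz representation theorem provides $\xi$, vanishing for $r\ge\delta$, such that $q(\eta,\xi)$ equals the right side of (A2) for all such $\eta$. It satisfies $q(\xi)\lesssim\delta^{2\alpha}$, hence $\|\xi\|\lesssim\delta^{1+\alpha}$. Then $\psi_\delta=\theta\psi-\xi$ is a decoupled solution. The remaining difference $(1-\theta)\psi$ is controlled by (8). ∎

*Proof of Lemma 3.* Expand $\chi$ in spherical harmonics and eigenvectors of $\kappa$, with eigenvalues $k$. The terms are orthogonal on every ball, so it suffices to treat one of them. Its radial part is proportional to $w_lz$, where

$$z(r)=1+k^2\int_0^r\frac{dt}{\mu_l(t)}\int_0^tdt'\,\mu_l(t')z(t').$$

In particular, $z$ is increasing.

Let $l_*$ be the first wave not retained, so $l_*=2$ if $\mathbf L$ is kept and $l_*=1$ otherwise. For $l\ge l_*$, the ratio $w_lz/w_{l_*}$ is increasing by (P2). Therefore

$$\frac{\|w_lz\|_\lambda}{\|w_lz\|_\delta}\le\frac{\|w_{l_*}\|_\lambda}{\|w_{l_*}\|_\delta}\lesssim(\lambda/\delta)^{l_*+d/2}\le(\lambda/\delta)^\beta .$$

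For $l<l_*$, the coefficient of $w_lz$ defines the corresponding component of $A$ or $\mathbf L$. By (P3), $z(r)-1\lesssim k^2r^2z(r)$. Also by (P3), $z(r)\gtrsim(1+k^2\delta^2)z(\delta/2)$ for $3\delta/4\le r\le\delta$. Thus

$$\|w_lz\|_\delta\gtrsim(1+k^2\delta^2)\,z(\delta/2)\,\|w_l\|_\delta,$$

which proves the first assertion. For $\lambda\le\delta/2$, it also gives

$$\|w_l(z-1)\|_\lambda\lesssim\Big(\frac\lambda\delta\Big)^2\frac{\|w_l\|_\lambda}{\|w_l\|_\delta}\,\|w_lz\|_\delta\lesssim\Big(\frac\lambda\delta\Big)^\beta\|w_lz\|_\delta .$$

For $\lambda>\delta/2$, the second assertion follows from the first. ∎

## Appendix B: Symmetry of the zero-range Hamiltonian

Let $\psi,\psi'$ belong to the domain of $H_0$. Put $\Gamma_\delta=\prod_{i:\uparrow,j:\downarrow}\vartheta(r_{ij}/\delta)$, with $\vartheta$ as in Lemma 1. Green's formula gives

$$\langle\Gamma_\delta\psi,H_0\psi'\rangle-\langle H_0\psi,\Gamma_\delta\psi'\rangle=\sum_{ij}I_{ij}(\psi,\psi'),$$

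$$I_{ij}(\psi,\psi')=\int\mathbf Y_{ij}\cdot(\psi^*\nabla_{\mathbf r}\psi'-\psi'\nabla_{\mathbf r}\psi^*).$$

Here $\mathbf Y_{ij}$ is $\nabla_{\mathbf r}\vartheta(r_{ij}/\delta)$ times the other factors of $\Gamma_\delta$. Hence $|\mathbf Y_{ij}|\lesssim\delta^{-1}$ and $|\nabla_{\mathbf r}\cdot\mathbf Y_{ij}|\lesssim\delta^{-2}$.

On the support of $\mathbf Y_{ij}$, one has $r\le2\delta$, and all opposite-spin distances are at least $\delta$. The localization formula for the noninteracting equation, with $U\ge0$, bounds the norm of $\nabla\psi$ on this set by a constant times

$$\delta^{-1}\|\psi\|_{4\delta}+\delta\|H_0\psi\|\lesssim n(\delta)/\delta .$$

Write $\psi=\phi_0A+e$ and $\psi'=\phi_0A'+e'$. The integrand of $I_{ij}(\phi_0A,\phi_0A')$ vanishes identically, so

$$I_{ij}(\psi,\psi')=I_{ij}(\psi,e')+I_{ij}(e,\phi_0A').$$

Integrating by parts to remove the derivatives from $e$ and $e'$ gives

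$$|I_{ij}|\lesssim\delta^{-2}n(\delta)\big(\|e\|_{2\delta}+\|e'\|_{2\delta}\big).$$

This tends to zero by (4). Hence $H_0$ is symmetric. ∎

## Appendix C: Stability in two dimensions

We prove Theorem 2, using the vector-field method for Hardy inequalities (see, e.g., [20]). Constants written $c$ or implicit in $\lesssim$ are independent of $\varepsilon$.

Choose $r_1$ with $1/\ln(a/r_1)=\varepsilon$, and take $b<r_1/2$. The radial equation gives $|r\phi'/\phi|\lesssim\varepsilon r^2/b^2$ for $r\le b$. Define $j>0$ by multiplying $\phi'/\phi$ by a smooth cutoff, equal to $1$ below $r_1/2$ and to $0$ above $r_1$, and setting the result equal to $j'/j$. Then

$$|rj'/j|\le c\varepsilon,\qquad j(r)\ge(1-c\varepsilon)j(r')\ \ (r\le r'),\qquad |hj/j|\le c_\varepsilon .\tag{C1}$$

For a cluster $\mathcal C$ of $p\ge3$ particles, let $J$ be the product of $j(r_{ik})$ over its opposite-spin pairs. Write $\psi=Ju$ on the internal space $\mathbb R^{2p-2}$. Define

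$$\Omega=\sum_{(i,k,l)}\frac1{r_{ik}\,\rho_{ikl}},$$

where the sum runs over ordered triples of distinct particles.

The cross terms in $\Delta J/J$ are $\lesssim\varepsilon^2/(r_{ik}r_{il})\lesssim\varepsilon^2\Omega$, because $\max(r_{ik},r_{il})\gtrsim\rho_{ikl}$. Hence

$$\langle\psi,T_{\mathcal C}\psi\rangle\ge\int J^2\Big[\tfrac12|\nabla u|^2-c\varepsilon^2\Omega|u|^2\Big]-c_\varepsilon'\|\psi\|^2 .\tag{C2}$$

*Three-body term.* The internal space of a triple is four-dimensional. With $x=r_{ik}/\sqrt2\le\rho=\rho_{ikl}$,

$$\Delta\Big(\ln\rho+\frac{x}{2\rho}\Big)=\frac2{\rho^2}+\frac1{2x\rho}-\frac{3x}{2\rho^3}\ge\frac1{2x\rho}.$$

Let $Z$ be the sum of these functions over ordered triples. Then $\Delta Z\ge\Omega/\sqrt2$ and $|\nabla Z|^2\lesssim\Omega$.

The product $|\nabla Z\cdot\nabla\ln J|$ is bounded by a sum of terms $c\varepsilon/(\rho_{ikl}r_{im})$. If $r_{im}\ge\rho_{ikl}$, such a term is $\lesssim\varepsilon\Omega$. Otherwise choose $k'\in\{k,l\}$ different from $m$. Then $\rho_{imk'}\lesssim\rho_{ikl}$, and the same bound follows.

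For small $\varepsilon$, we thus have $\nabla\cdot(J^2\nabla Z)\gtrsim J^2\Omega$. Multiply by $|u|^2$, integrate by parts, and apply the Cauchy–Schwarz inequality:

$$\int J^2\Omega|u|^2\lesssim\int J^2|\nabla u|^2 .\tag{C3}$$

*Centrifugal barrier.* Now put $\rho=\rho_{\mathcal C}$. Since $|\rho\,\partial_\rho\ln J|\lesssim\varepsilon$, the same argument with the field $\nabla\ln\rho$ gives

$$\int J^2|\partial_\rho u|^2\ge(p-2-c\varepsilon)^2\int J^2|u|^2/\rho^2 .$$

For $p\ge4$, the constant is at least $4-o(1)$ as $\varepsilon\to0$.

For $p=3$, two particles have the same spin. The function $u$ is odd under their exchange, so it has zero mean on each hypersphere. On the unit sphere $S^3$, this implies

$$\int|\nabla_Su|^2\ge3\int|u|^2,\qquad \|u\|_{L^6}^2\lesssim\int|\nabla_Su|^2 .$$

Let $J_*$ be obtained from $J$ by replacing each distance with $\sqrt2\rho$. By (C1),

$$1-c\varepsilon\le J/J_*\le Y\equiv\prod_{\text{pairs}}(\sqrt2\rho/r_{ik})^{c\varepsilon}.$$

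The function $Y$ depends only on the hyperangles. By dominated convergence, $Y^2-1\to0$ in $L^{3/2}(S^3)$. Hölder's inequality then gives

$$\int_{S^3}J^2|\nabla_Su|^2\ge(3-o(1))\int_{S^3}J^2|u|^2,$$

uniformly in $\rho$ and $b$. Adding the radial contribution $1-o(1)$ gives $4-o(1)$ again.

Together with (C2) and (C3), this proves

$$T_{\mathcal C}\ge\frac{4-o(1)}{2\rho_{\mathcal C}^2}-c_\varepsilon' .$$

Choosing $\varepsilon$ small gives $(S_s)$ for any prescribed $s<2$. ∎

## References

[1] S. Tan, Ann. Phys. **323**, 2952 and 2971 (2008).

[2] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012); arXiv:1204.3204.

[3] V. Efimov, Phys. Rev. C **47**, 1876 (1993).

[4] S. B. Emmons, D. Kang, and L. Platter, arXiv:1604.07509.

[5] M. M. Forbes, S. Gandolfi, and A. Gezerlis, arXiv:1205.4815.

[6] X. Y. Yin and D. Blume, arXiv:1504.04414.

[7] Z. Yu, J. H. Thywissen, and S. Zhang, arXiv:1505.02526.

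[8] Y.-C. Zhang and S. Zhang, arXiv:1611.09499.

[9] F. Werner and X. Leyronas, *Three-body contact for fermions. I. General relations*, arXiv:2211.09765.

[10] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988).

[11] G. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994).

[12] M. Griesemer and M. Hofacker, arXiv:2103.06834.

[13] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[14] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.

[15] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[17] S. Campanato, Ann. Scuola Norm. Sup. Pisa **17**, 175 (1963).

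[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).

[19] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006).

[20] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, and J. Tidblom, arXiv:math/0608299.
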